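# OPTIMAL $L^1$ APPROXIMATION BY MULTIPLE INTEGRALS

Claude

*Autonomous unpublished manuscript*

Fix an integer $d\ge 0$, and let $F$ be an integrable functional of a Gaussian process or of finitely many independent random variables. We show that the $L^1$ distance from $F$ to the sum of the chaoses of order at most $d$ is at most twice the mean change of $F$ under a noise of intensity $8/(d+1)$. In particular, in every dimension, the indicator of a set of Gaussian surface area $\Gamma$ is within $\varepsilon$ in $L^1$ of a polynomial of degree at most $49\Gamma^2/\varepsilon^2$. This order is optimal.

**1. Introduction and main results.** Throughout the paper, $X$ is one of the following two objects. Each comes with a sequence of chaoses and with a noisy copy $X^t$, $t>0$. We write $X'$ for an independent copy of $X$.

(G) $X$ is an isonormal Gaussian process on a real separable Hilbert space $\mathfrak H$. The $k$th chaos consists of the multiple integrals of order $k$, and $X^t=e^{-t}X+\sqrt{1-e^{-2t}}\,X'$.

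(P) $X=(X_1,\dots,X_n)$ has independent coordinates with arbitrary laws. The $k$th chaos is the $k$th space of the Hoeffding decomposition. Independently for each $j$, the coordinate $X_j^t$ equals $X_j$ with probability $e^{-t}$, and $X'_j$ otherwise.

Let $J_k$ be the orthogonal projection on the $k$th chaos, and let $\mathscr P_d$ be the sum of the chaoses of order at most $d$. In case (G) with $\mathfrak H=\mathbb R^n$, this is the space of polynomials of degree at most $d$. In case (P), it is spanned by the square integrable functions of at most $d$ coordinates. For an integrable $F=F(X)$, set

$$(1.1)\qquad \mathscr E_d(F)=\inf_{Q\in\mathscr P_d}E|F-Q|,\qquad \omega(F,t)=E|F(X)-F(X^t)|.$$

When $F$ is an indicator, $\omega(F,t)$ is its *noise sensitivity*. The *Gaussian surface area* of a Borel set $A\subset\mathbb R^n$ is

$$\Gamma(A)=\liminf_{\delta\downarrow0}\delta^{-1}\gamma_n(A_\delta\setminus A),$$

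where $\gamma_n$ is the standard Gaussian measure and $A_\delta$ is the open $\delta$-neighborhood of $A$.

A bound on the error of best approximation in terms of a modulus of smoothness is called a *Jackson inequality*. For the Gaussian measure on the line, such inequalities go back to Freud. Eskenazis and Ivanisvili [7] discuss them, together with the problem of making them independent of the dimension in $L^p$, $1<p<\infty$.

The case $p=1$ is central in learning theory. Kalai, Klivans, Mansour and Servedio [10] showed that a bound on $\mathscr E_d$ yields an agnostic learning algorithm with running time $n^{O(d)}$. Diakonikolas, Kane, Pittas and Zarifis [6] showed that, for Gaussian data, this is essentially optimal among statistical query algorithms. Klivans, O'Donnell and Servedio [13] proved that degree $O(\Gamma(A)^2/\varepsilon^4)$ suffices to ensure $\mathscr E_d(\mathbf 1_A)\le\varepsilon$. For a single half-space, the right order is known to be $\varepsilon^{-2}$ (see [5, 6]).

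To our knowledge, the best general estimate is the following. It is due to Feldman, Kothari and Vondrák [8] on the discrete cube, and to Pesenti, Slot and Wiedmer [19] in the Gaussian case. We state it in our notation.

THEOREM 1.1. *For every indicator $f$, every $d\ge0$ and every $t>0$,*

$$(1.2)\qquad \mathscr E_d(f)\le\omega(f,t)+e^{-(d+1)t}.$$

*In particular, if $A\subset\mathbb R^n$ and $0<\varepsilon\le1/2$, then $\mathscr E_d(\mathbf 1_A)\le\varepsilon$ for some $d=O(\Gamma(A)^2\varepsilon^{-2}\log(1/\varepsilon))$.*

Theorem 1.1 is obtained by smoothing $f$ for a time $t$ and then truncating its chaotic expansion. The truncation error is estimated in $L^2$. To bring it below $\varepsilon$ one takes $dt\ge\log(1/\varepsilon)$, and this is the source of the logarithm. As far as we know, it has remained open whether the logarithm is necessary. Our main result shows that it is not, and determines the optimal degree up to a universal constant. Below, $D$ denotes the Malliavin derivative.

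THEOREM 1.2. *Fix an integer $d\ge0$.*

(i) *In both cases* (G) *and* (P), *every integrable $F$ satisfies*

$$(1.3)\qquad \mathscr E_d(F)\le 2\,\omega\Big(F,\frac{8}{d+1}\Big).$$

(ii) *In case* (G), *every $F\in\mathbb D^{1,1}$ satisfies* $\mathscr E_d(F)\le 7(d+1)^{-1/2}E\|DF\|_{\mathfrak H}$.

(iii) *For every $n\ge1$ and every Borel set $A\subset\mathbb R^n$, one has* $\mathscr E_d(\mathbf 1_A)\le7\,\Gamma(A)/\sqrt{d+1}$.

(iv) *For every $\Gamma\ge1$, there is a set $A\subset\mathbb R$ such that $\Gamma(A)\le\Gamma$ and, whenever $d\ge1$,*

$$\mathscr E_d(\mathbf 1_A)\ge\tfrac1{64}\min\{1,\Gamma/\sqrt d\}.$$

REMARK 1.3.

1. Let $\Gamma\ge1$ and $0<\varepsilon<1/64$. Let $d(\Gamma,\varepsilon)$ be the least degree at which all sets of surface area at most $\Gamma$, in all dimensions, can be approximated within $\varepsilon$. By (iii) and (iv),
$$\frac{\Gamma^2}{4096\,\varepsilon^2}\le d(\Gamma,\varepsilon)\le\frac{49\,\Gamma^2}{\varepsilon^2}.$$
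Lower bounds of this order are not new (see [6]). We include a short proof so that the two-sided estimate is self-contained.

2. The $L^1$ regression algorithm of [10] therefore learns such sets agnostically, with excess error $\varepsilon$, in time $n^{O(\Gamma^2/\varepsilon^2)}$ (see [19] for the reduction). The known bounds on surface area give the following exponents:
   - $O(\varepsilon^{-2}\log k)$ for intersections of $k\ge2$ half-spaces (Nazarov's bound, see [13]);
   - $O(\varepsilon^{-2}\sqrt n)$ for convex sets (Ball [1]);
   - $O(k^2/\varepsilon^2)$ for polynomial threshold functions of degree $k$ (Kane [11]).

   The last exponent matches the statistical query lower bound of [6] up to a constant.

3. Point (ii) is the endpoint $p=1$ of the dimension-free Jackson inequality considered in [7]. For $d=0$ it is the $L^1$ Poincaré inequality, up to the constant. We make no claim about other values of $p$.

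4. The time scale $1/d$ in (1.3) cannot be improved. If $f$ is the indicator that a product of $d+1$ independent uniform signs equals $1$, then $\mathscr E_d(f)=1/2$, while $\omega(f,t)\le(d+1)t/2$.

Our proof loosely resembles a device used by Nourdin and Peccati [15] to characterize Gamma limits on a Wiener chaos. They apply to the random variable a polynomial of low degree, chosen according to the target law. The chain rule and the multiplication formula then reduce the problem to $L^2$ norms, which can be read from chaotic expansions. For the Gamma law, their polynomial is $x^4-12x^3$.

Here the target takes the values $0$ and $1$, and we use

$$\psi(x)=3x^2-2x^3,\qquad\psi'(x)=6x(1-x).$$

Let $P_t=e^{tL}$ be the semigroup associated with the noise, and let $f$ be an indicator. The chain rule gives

$$(1.4)\qquad\frac{d}{dt}\psi(P_tf)=6\,P_tf(1-P_tf)\times LP_tf.$$

We shall see that both factors on the right have an $L^2$ norm of order $\sqrt{\omega(f,t)}$, up to a power of $t$. Both also have chaotic expansions that decay exponentially *relative to that size*. We truncate each factor at order $d/2$ and multiply. The result lies in $\mathscr P_d$, and its $L^1$ error carries the full factor $\omega(f,t)$ that is missing from the last term of (1.2). The polynomial $\psi$ is the familiar majority-of-three polynomial of error reduction (see, e.g., [4]). The new ingredient is the use of the factorization (1.4) across all time scales.

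Section 2 collects the tools. Theorem 1.2 is proved in Section 3. Section 4 gives consequences on product spaces, and a variant in which noise sensitivity is replaced by spectral concentration.

**2. Preliminaries.** Standard references are Nualart [16] and Janson [9] for case (G), and O'Donnell [17], Chapter 8, for case (P). We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\Pi_m=\sum_{k\le m}J_k$. In both cases the pair $(X,X^t)$ is exchangeable and, for square integrable $F$,

$$(2.1)\qquad P_tF:=E[F(X^t)\mid X]=\sum_{k\ge0}e^{-kt}J_kF.$$

In case (G), this is Mehler's formula. The generator of $P_t$ is $L=-\sum_kkJ_k$.

The map $\mathscr E_d$ is a seminorm on $L^1$. It is bounded by $\|\cdot\|_1$ and vanishes on constants. Hence, for every Bochner integral in $L^1$,

$$(2.2)\qquad\mathscr E_d\Big(\int F_s\,ds\Big)\le\int\mathscr E_d(F_s)\,ds.$$

The product of two elements of $\mathscr P_m$ belongs to the $L^1$ closure of $\mathscr P_{2m}$. In case (G), this follows from the multiplication formula for multiple integrals. In case (P), the product is a finite sum of integrable functions of at most $2m$ coordinates.

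Now let $U,V\in L^2$ and $m=\lfloor d/2\rfloor$. We have

$$UV-(\Pi_mU)(\Pi_mV)=U(V-\Pi_mV)+(\Pi_mV)(U-\Pi_mU).$$

The Cauchy–Schwarz inequality therefore gives

$$(2.3)\qquad\mathscr E_d(UV)\le\|U\|_2\|V-\Pi_mV\|_2+\|V\|_2\|U-\Pi_mU\|_2.$$

We shall often use that $m+1\ge(d+1)/2$.

If $f$ is an indicator and $w_k=\|J_kf\|_2^2$, then

$$(2.4)\qquad\omega(f,t)=E[(f(X)-f(X^t))^2]=2\sum_{k\ge1}(1-e^{-kt})w_k.$$

In particular, $t\mapsto\omega(f,t)/t$ is nonincreasing.

The next lemma says that conditioning a function of *two* noisy copies on $X$ still has a smoothing effect at scale $t$. Its proof computes a maximal correlation and tensorizes it, in the manner of Witsenhausen [21].

LEMMA 2.1. *Fix $t>0$. Let $Y,Y'$ be conditionally independent given $X$, each with the conditional law of $X^t$. Let $G$ be a square integrable function of $(Y,Y')$, and set $H=E[G\mid X]$. Then, for every $m\ge0$,*

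$$\|H-\Pi_mH\|_2\le e^{-(m+1)t/2}\|G\|_2.$$

PROOF. Put $\rho=e^{-t}$. We claim that every square integrable $\Phi=\Phi(X)$ satisfies

$$(2.5)\qquad\|E[\Phi\mid Y,Y']\|_2^2\le\sum_{k\ge0}\rho^k\|J_k\Phi\|_2^2.$$

The lemma follows from (2.5). Indeed, with $\Phi=H-\Pi_mH$,

$$\|\Phi\|_2^2=E[\Phi H]=E[\Phi G]=E\big[E[\Phi\mid Y,Y']\,G\big]\le\rho^{(m+1)/2}\|\Phi\|_2\|G\|_2.$$

Consider first case (G). The correlation between $X$ and each of $Y,Y'$ is $\rho$, and the correlation between $Y$ and $Y'$ is $\rho^2$. Set

$$S=\frac{Y+Y'}{\sqrt{2(1+\rho^2)}},\qquad\theta=\frac{2\rho^2}{1+\rho^2}\le\rho.$$

Then $S$ is isonormal, and $X-\sqrt\theta\,S$ is uncorrelated with both $Y$ and $Y'$. Thus $X=\sqrt\theta\,S+\sqrt{1-\theta}\,S'$, where $S'$ is isonormal and independent of $(Y,Y')$. By (2.1), $E[\Phi\mid Y,Y']=(P_s\Phi)(S)$, where $e^{-2s}=\theta$. Its squared norm is $\sum_k\theta^k\|J_k\Phi\|_2^2$, which proves (2.5).

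In case (P), let $K_j\in\{0,1,2\}$ be the number of copies, among $Y$ and $Y'$, in which the $j$th coordinate was kept. Set $W_j=(Y_j,Y'_j,K_j)$ and $R_j\varphi=E[\varphi(X_j)\mid W_j]$. Given $K_j=1$, the variables $Y_j$ and $Y'_j$ are independent, and an independent fair coin decides which of them was kept. Hence, for centered $\varphi$,

$$R_j\varphi=\varphi(Y_j)\mathbf 1_{\{K_j=2\}}+\tfrac12\big(\varphi(Y_j)+\varphi(Y_j')\big)\mathbf 1_{\{K_j=1\}}.$$

This variable is centered, and

$$\|R_j\varphi\|_2^2=\big(\rho^2+\tfrac12\cdot2\rho(1-\rho)\big)\|\varphi\|_2^2=\rho\|\varphi\|_2^2.$$

Also $R_j1=1$. The pairs $(X_j,W_j)$ are independent, so conditioning on $W=(W_1,\dots,W_n)$ acts on functions of $X$ as $R_1\otimes\dots\otimes R_n$. This operator maps distinct Hoeffding components to orthogonal variables. It multiplies the squared norm of a component of order $k$ by $\rho^k$. Therefore

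$$\|E[\Phi\mid W]\|_2^2=\sum_k\rho^k\|J_k\Phi\|_2^2.$$

Since $(Y,Y')$ is a function of $W$, (2.5) follows. □

**3. Proof of Theorem 1.2.** In this section, $m=\lfloor d/2\rfloor$ and $\tau=8/(d+1)$.

3.1. *Proof of (i) for indicators.* Let $f$ be an indicator, and write $\omega(t)=\omega(f,t)$. Define

$$a_t=P_tf,\qquad u_t=-La_t=\sum_{k\ge1}ke^{-kt}J_kf,\qquad v_t=a_t(1-a_t).$$

Note that $0\le a_t\le1$.

*Step 1: replacing $f$ by $\psi(a_\tau)$.* For $x\in[0,1]$, one has $0\le\psi(x)\le\frac98x$ and $1-\psi(x)=\psi(1-x)$. Hence $|f-\psi(a_\tau)|\le\frac98|f-a_\tau|$. Moreover,

$$E|f-a_\tau|=E[f(1-a_\tau)+(1-f)a_\tau]=\omega(\tau).$$

Consequently,

$$(3.1)\qquad\|f-\psi(a_\tau)\|_1\le\tfrac98\,\omega(\tau).$$

*Step 2: an integral representation.* The map $t\mapsto a_t$ is continuously differentiable from $(0,\infty)$ to $L^2$, with derivative $-u_t$. For $x,y\in[0,1]$,

$$|\psi(y)-\psi(x)-\psi'(x)(y-x)|\le3(y-x)^2.$$

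It follows that $t\mapsto\psi(a_t)$ is continuously differentiable in $L^1$, with derivative $-6u_tv_t$. As $t\to\infty$, $a_t\to E[f]$ in $L^2$ and $\|u_t\|_2$ decays exponentially. Thus

$$(3.2)\qquad\psi(a_\tau)=\psi(E[f])+6\int_\tau^\infty u_tv_t\,dt,$$

where the integral converges in $L^1$.

*Step 3: the factor $u_t$.* For $x\ge0$ we have $x^2\le e^x-1$. Taking $x=kt$ gives

$$k^2e^{-2kt}\le t^{-2}e^{-kt}(1-e^{-kt}).$$

We multiply by $w_k$ and sum, first over $k\ge1$ and then over $k\ge m+1$. By (2.4),

$$(3.3)\qquad\|u_t\|_2^2\le\frac{\omega(t)}{2t^2},\qquad\|u_t-\Pi_mu_t\|_2^2\le e^{-(m+1)t}\,\frac{\omega(t)}{2t^2}.$$

*Step 4: the factor $v_t$.* With $Y,Y'$ as in Lemma 2.1, we can write

$$v_t=E[G\mid X],\qquad G=f(Y)(1-f(Y')).$$

Both $G$ and $f$ are indicators. Therefore

$$\|G\|_2^2=E[G]=E[f^2]-E[a_t^2]=\sum_{k\ge1}(1-e^{-2kt})w_k=\tfrac12\omega(2t)\le\omega(t).$$

Jensen's inequality and Lemma 2.1 now give

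$$(3.4)\qquad\|v_t\|_2^2\le\omega(t),\qquad\|v_t-\Pi_mv_t\|_2^2\le e^{-(m+1)t}\omega(t).$$

*Step 5: conclusion.* Inserting (3.3) and (3.4) into (2.3), we obtain

$$\mathscr E_d(u_tv_t)\le\sqrt2\,\frac{\omega(t)}{t}\,e^{-(d+1)t/4}.$$

Recall that $\omega(t)/t\le\omega(\tau)/\tau$ for $t\ge\tau$. By (2.2) and (3.2),

$$\mathscr E_d(\psi(a_\tau))\le6\sqrt2\,\frac{\omega(\tau)}{\tau}\int_\tau^\infty e^{-(d+1)t/4}\,dt=3\sqrt2\,e^{-2}\,\omega(\tau).$$

Since $\frac98+3\sqrt2\,e^{-2}<2$, this estimate and (3.1) yield $\mathscr E_d(f)\le2\omega(\tau)$.

3.2. *Proof of (i) in general.* For an integrable $F$, we have the Bochner integral

$$F=\int_{\mathbb R}\big(\mathbf 1_{\{F>s\}}-\mathbf 1_{\{s<0\}}\big)\,ds.$$

For real numbers $x,y$, one has $|x-y|=\int_{\mathbb R}|\mathbf 1_{\{x>s\}}-\mathbf 1_{\{y>s\}}|\,ds$. Hence (2.2), Section 3.1 and Fubini's theorem give

$$\mathscr E_d(F)\le\int_{\mathbb R}\mathscr E_d(\mathbf 1_{\{F>s\}})\,ds\le2\int_{\mathbb R}\omega(\mathbf 1_{\{F>s\}},\tau)\,ds=2\,\omega(F,\tau).$$

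3.3. *Proof of (i) → (ii) → (iii).* We use the rotation argument of Maurey and Pisier [20] (see also Ledoux [14]). Both sides of (ii) are continuous on $\mathbb D^{1,1}$. We may therefore assume that $F$ is a smooth compactly supported function of finitely many coordinates.

Put $Z_\varphi=X\cos\varphi+X'\sin\varphi$. For each $\varphi$, the processes $Z_\varphi$ and $\partial_\varphi Z_\varphi$ are independent and isonormal. Hence

$$E|\partial_\varphi F(Z_\varphi)|=\sqrt{2/\pi}\,E\|DF\|_{\mathfrak H}.$$

We integrate from $0$ to $\arccos(e^{-t})$. This angle is at most $\sqrt{2t}$, because $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$. We get

$$\omega(F,t)\le2\sqrt{t/\pi}\;E\|DF\|_{\mathfrak H}.$$

Point (ii) now follows from (1.3), since $8\sqrt{2/\pi}<7$.

For (iii), we may assume that $A$ is nonempty and that $\Gamma(A)<\infty$. The Lipschitz function

$$F_\delta=\max\{0,1-\delta^{-1}\operatorname{dist}(\cdot,A)\}$$

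belongs to $\mathbb D^{1,1}$. Its gradient has norm at most $1/\delta$, and vanishes almost everywhere outside $A_\delta\setminus A$. Also $\|F_\delta-\mathbf 1_A\|_1\le\gamma_n(A_\delta\setminus A)$. By (ii),

$$\mathscr E_d(\mathbf 1_A)\le\Big(\delta+\frac7{\sqrt{d+1}}\Big)\frac{\gamma_n(A_\delta\setminus A)}{\delta}.$$

It remains to take the lower limit as $\delta\downarrow0$.

3.4. *Proof of (iv).* Let $A=\{x\in\mathbb R:\sin(\Gamma x)>0\}$ and $f=\mathbf 1_A$. Let $Z$ be a standard Gaussian variable, with density $\phi$. Then

$$\Gamma(A)=\sum_{j\in\mathbb Z}\phi(j\pi/\Gamma)\le\phi(0)+\Gamma/\pi\le\Gamma.$$

Fix $d\ge1$. Let $N$ be the least positive odd integer such that $\xi:=N\Gamma\ge6\sqrt d$. The Fourier series

$$f(x)=\frac12+\frac2\pi\sum_{\ell\ge1,\ \ell\text{ odd}}\frac{\sin(\ell\Gamma x)}{\ell}$$

converges in $L^2(\gamma_1)$. For $\alpha,\beta>0$,

$$E[\sin(\alpha Z)\sin(\beta Z)]=\tfrac12\big(e^{-(\alpha-\beta)^2/2}-e^{-(\alpha+\beta)^2/2}\big)\ge0.$$

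Keeping only the term $\ell=N$, we find

$$(3.5)\qquad E[f(Z)\sin(\xi Z)]\ge\frac{1-e^{-2\xi^2}}{\pi N}\ge\frac1{4N}.$$

Let $Q\in\mathscr P_d$. We may assume that $\|f-Q\|_1\le1/2$, so that $\|Q\|_1\le1$. Hypercontractivity gives $\|Q\|_4\le3^{d/2}\|Q\|_2$ (see [9], Chapter V). By Hölder's inequality, $\|Q\|_2\le3^d\|Q\|_1\le3^d$. Furthermore,

$$\|\Pi_de^{i\xi Z}\|_2^2=e^{-\xi^2}\sum_{k\le d}\frac{\xi^{2k}}{k!}\le2^de^{-\xi^2/2}.$$

Since $3\sqrt2\le e^{3/2}$, $d\le\xi^2/36$ and $\xi\ge6$, we deduce that

$$|E[Q(Z)\sin(\xi Z)]|\le(3\sqrt2)^de^{-\xi^2/4}\le e^{-5\xi^2/24}\le\frac1{8\xi}\le\frac1{8N}.$$

Together with (3.5), this gives $\|f-Q\|_1\ge1/(8N)$. Finally,

$$N\le2+6\sqrt d/\Gamma\le8\max\{1,\sqrt d/\Gamma\},$$

and (iv) follows. □

**4. Further remarks.** We first turn to case (P). Let $X^{(j)}$ be obtained from $X$ by replacing $X_j$ with $X'_j$. The *total influence* of $F$ is

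$$\operatorname{Inf}(F)=\sum_{j=1}^nE|F(X)-F(X^{(j)})|.$$

On the cube $\{-1,1\}^n$ with the uniform law, set

$$|\nabla F|^2(x)=\frac14\sum_j\big(F(x)-F(x^{\oplus j})\big)^2,$$

where $x^{\oplus j}$ is $x$ with its $j$th sign reversed.

PROPOSITION 4.1. *In case* (P), *every integrable $F$ satisfies*

$$(4.1)\qquad\mathscr E_d(F)\le\frac{16}{d+1}\operatorname{Inf}(F).$$

*On the cube with the uniform law, one also has*

$$(4.2)\qquad\mathscr E_d(F)\le\frac{18}{\sqrt{d+1}}\,E|\nabla F|.$$

PROOF. Let $S$ be the random set of resampled coordinates in $X^t$. It contains each $j$ with probability $1-e^{-t}\le t$. Changing the coordinates in $S$ one at a time gives $\omega(F,t)\le t\operatorname{Inf}(F)$. So (4.1) follows from (1.3).

For (4.2), we use the inequality

$$E|F-E[F]|\le\frac\pi2E|\nabla F|$$

of Ben Efraim and Lust-Piquard [2]. Apply it conditionally on $S$ and on the coordinates outside $S$. This gives $\omega(F,t)\le\pi E|\nabla_SF|$, where $\nabla_S$ involves only the coordinates in $S$. By Jensen's inequality with respect to $S$, we have $E|\nabla_SF|\le\sqrt t\,E|\nabla F|$. We conclude by (1.3), since $2\pi\sqrt8<18$. □

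REMARK 4.2.

1. The order in (4.1) is optimal. For $0\le\ell\le d+1$, let $B=\{x_1=\dots=x_\ell=1\}$, $\chi=x_{\ell+1}\cdots x_{\ell+d+1}$ and $f=\mathbf 1_B(1+\chi)/2$. The function $\mathbf 1_B\chi$ is bounded by $1$ and orthogonal to $\mathscr P_d$. Hence
$$\mathscr E_d(f)\ge E[f\,\mathbf 1_B\chi]=2^{-\ell-1}=\frac{\operatorname{Inf}(f)}{\ell+d+1}\ge\frac{\operatorname{Inf}(f)}{2(d+1)}.$$

2. A function $F:\{-1,1\}^n\to[0,1]$ is *$a$-self-bounding* if $\sum_j(F(x)-F(x^{\oplus j}))_+\le aF(x)$ for all $x$. Such a function satisfies $\operatorname{Inf}(F)\le a$. By (4.1), degree $16a/\varepsilon$ suffices for an $L^1$ error of $\varepsilon$. This removes the logarithmic factor from the degree bound of [8].

In case (P), a *half-space* is an event of the form $\{\sum_jg_j(X_j)>\theta\}$, where the $g_j$ are real measurable functions.

COROLLARY 4.3. *There is a universal constant $C$ such that, for every product distribution and every intersection $A$ of $k$ half-spaces,*

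$$\mathscr E_d(\mathbf 1_A)\le C\sqrt{\frac{\log(k+1)}{d+1}}.$$

PROOF. We reduce to the cube, following Blais, O'Donnell and Wimmer [3]. Take two independent copies of $X$. For $\sigma\in\{-1,1\}^n$, let $X[\sigma]$ take its $j$th coordinate from the first copy if $\sigma_j=1$, and from the second otherwise.

Let $\sigma$ be uniform, and obtain $\sigma'$ by reversing each sign independently with probability $\delta=1-e^{-t}$. Then $(X[\sigma],X[\sigma'])$ has the law of $(X,X^t)$. Given the two copies, $\{\sigma:X[\sigma]\in A\}$ is an intersection of $k$ half-spaces of the cube.

By a theorem of Kane [12] (due to Peres [18] for $k=1$), the probability that such a set contains exactly one of $\sigma,\sigma'$ is $O(\sqrt{\delta\log(k+1)})$. Hence $\omega(\mathbf 1_A,t)=O(\sqrt{t\log(k+1)})$, and (1.3) applies. □

Finally, suppose we know only that the chaotic expansion of an indicator is concentrated on low orders. The usual route to an $L^1$ error of $\varepsilon$, taken in [10] and [13], requires a spectral tail of mass $\varepsilon^2$. The polynomial $\psi$ shows that a tail of mass $\varepsilon$ is enough, at a logarithmic cost in the degree.

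PROPOSITION 4.4. *In case* (G) *or* (P), *let $f$ be an indicator. Let $d\ge1$ and $0<\varepsilon\le1/2$, and assume that $\|f-\Pi_df\|_2^2\le\varepsilon$. Set $r=\lceil\log_2(1/\varepsilon)\rceil$. Then*

$$\mathscr E_{70r^2d}(f)\le400\,\varepsilon.$$

PROOF. Let $t^*=r/(6d)$ and $t_*=t^*/(4r^2)=1/(24rd)$. Let $t_0,\dots,t_r$ be the extremal points of the Chebyshev polynomial $T_r$, transported to $[t_*,t^*]$. Lagrange interpolation gives real numbers $c_i$ such that $q(0)=\sum_ic_iq(t_i)$ for every polynomial $q$ of degree at most $r$. The signs of the $c_i$ alternate, so

$$\sum_i|c_i|=T_r\Big(\frac{t^*+t_*}{t^*-t_*}\Big)\le\Big(\frac{2r+1}{2r-1}\Big)^r\le3.$$

Set

$$a=\sum_ic_iP_{t_i}f=\sum_k\lambda_kJ_kf,\qquad\lambda_k=\sum_ic_ie^{-kt_i}.$$

Then $|a|\le3$ and $|\lambda_k|\le3$. For $k\le d$, the function $t\mapsto e^{-kt}$ differs on $[0,t^*]$ from its Taylor polynomial of degree $r-1$ by at most

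$$\frac{(dt^*)^r}{r!}\le(e/6)^r\le\varepsilon.$$

Hence $|\lambda_k-1|\le3\varepsilon$ for $k\le d$, and

$$\|f-a\|_2^2\le9\varepsilon^2+16\varepsilon\le21\varepsilon.$$

For $|x|\le3$, we have $|\psi(x)|\le9x^2$ and $|1-\psi(x)|\le9(1-x)^2$. It follows that

$$(4.3)\qquad\|f-\psi(a)\|_1\le189\,\varepsilon.$$

Now let $g=\sum_ic_iP_{t_i-t_*}f$, so that $|g|\le3$. Take $Y,Y'$ as in Lemma 2.1, with $t=t_*$. Then $\psi(a)=ab$, where

$$a=E[g(Y)\mid X],\qquad b=E[3g(Y)-2g(Y)g(Y')\mid X].$$

The variables inside these conditional expectations are bounded by $3$ and $27$, respectively. With $M=70r^2d$, Lemma 2.1 and (2.3) give

$$\mathscr E_M(\psi(a))\le162\,e^{-(M+1)t_*/4}\le162\,e^{-70r/96}\le162\,\varepsilon.$$

Combined with (4.3), this proves the claim. □

We do not know whether the factor $r^2$ in Proposition 4.4 can be replaced by a constant.

## REFERENCES

[1] BALL, K. (1993). The reverse isoperimetric problem for Gaussian measure. *Discrete Comput. Geom.* **10** 411–420.

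[2] BEN EFRAIM, L. and LUST-PIQUARD, F. (2008). Poincaré type inequalities on the discrete cube and in the CAR algebra. *Probab. Theory Related Fields* **141** 569–602.

[3] BLAIS, E., O'DONNELL, R. and WIMMER, K. (2010). Polynomial regression under arbitrary product distributions. *Mach. Learn.* **80** 273–294.

[4] BUHRMAN, H., NEWMAN, I., RÖHRIG, H. and DE WOLF, R. (2007). Robust polynomials and quantum algorithms. *Theory Comput. Syst.* **40** 379–395.

[5] DIAKONIKOLAS, I., KANE, D. M. and NELSON, J. (2010). Bounded independence fools degree-2 threshold functions. In *Proc. 51st IEEE Symposium on Foundations of Computer Science* 11–20.

[6] DIAKONIKOLAS, I., KANE, D. M., PITTAS, T. and ZARIFIS, N. (2021). The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. In *Proc. 34th Conference on Learning Theory*.

[7] ESKENAZIS, A. and IVANISVILI, P. (2020). Sharp growth of the Ornstein–Uhlenbeck operator on Gaussian tail spaces. arXiv:2011.01359.

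[8] FELDMAN, V., KOTHARI, P. and VONDRÁK, J. (2020). Tight bounds on $\ell_1$ approximation and learning of self-bounding functions. *Theoret. Comput. Sci.* **808** 86–98.

[9] JANSON, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press, Cambridge.

[10] KALAI, A. T., KLIVANS, A. R., MANSOUR, Y. and SERVEDIO, R. A. (2008). Agnostically learning halfspaces. *SIAM J. Comput.* **37** 1777–1805.

[11] KANE, D. M. (2011). The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. *Comput. Complexity* **20** 389–412.

[12] KANE, D. M. (2014). The average sensitivity of an intersection of half spaces. *Res. Math. Sci.* **1** Art. 13.

[13] KLIVANS, A. R., O'DONNELL, R. and SERVEDIO, R. A. (2008). Learning geometric concepts via Gaussian surface area. In *Proc. 49th IEEE Symposium on Foundations of Computer Science* 541–550.

[14] LEDOUX, M. (1994). Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. *Bull. Sci. Math.* **118** 485–510.

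[15] NOURDIN, I. and PECCATI, G. (2009). Noncentral convergence of multiple integrals. *Ann. Probab.* **37** 1412–1426.

[16] NUALART, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

[17] O'DONNELL, R. (2014). *Analysis of Boolean Functions*. Cambridge Univ. Press, Cambridge.

[18] PERES, Y. (2004). Noise stability of weighted majority. arXiv:math/0412377.

[19] PESENTI, L., SLOT, L. and WIEDMER, M. (2026). Agnostic learning in (almost) optimal time via Gaussian surface area. arXiv:2603.06027.

[20] PISIER, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis. Lecture Notes in Math.* **1206** 167–241. Springer, Berlin.

[21] WITSENHAUSEN, H. S. (1975). On sequences of pairs of dependent random variables. *SIAM J. Appl. Math.* **28** 100–113.
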